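# When is the reciprocity obstruction to strong approximation the only one?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be the function field of a $p$-adic curve, and let $Z=\mathrm{SL}_n/H$ with $H$ semisimple. We determine the split groups $H$ for which Zhang's reciprocity obstruction is the only obstruction to strong approximation on $Z$. The classification leaves aside $\mathrm{PGO}_8^+$ and, in exceptional types, some primes $p\le 5$. The answer depends neither on the curve nor on the non-empty finite set of excluded places, and its negative half holds for all forms of $H$. In particular, for a quadratic form $q$ of dimension at least $3$, the obstruction is the only one for $\mathrm{SL}_n/\mathrm{SO}(q)$ exactly when $\dim q\ge7$. We also show that the degree $3$ analogue of Kottwitz's exact sequence fails for every split almost simple group which is not simply connected.

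## 1 Introduction

Over a number field, the Brauer–Manin obstruction controls strong approximation on $\mathrm{SL}_n/H$ for every connected group $H$ (cf. [CTX], [BD]). The reason is Kottwitz's exact sequence [Ko], which describes the families of local $H$-torsors that come from a global torsor.

Let now $K$ be the function field of a smooth proper geometrically integral curve $X$ over a $p$-adic field $k$, with places the closed points of $X$. The arithmetic of tori over $K$ was developed in [HS], [HSS] and [HI], with degree $3$ cohomology taking the place of the Brauer group. Zhang [Zh] defined a reciprocity obstruction to strong approximation over $K$. He proved that it is the only one for $\mathrm{SL}_n/H$ when $H$ is a torus, and when $H=\mathrm{SL}_1(A)$ under hypotheses on $A$ and $X$. He expressed the hope that this holds more generally. Tian [Ti] later showed that the corresponding analogue of Kottwitz's sequence for $H$ is exactly what is needed to compare the reciprocity obstruction with descent under $H$.

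We answer this question for almost all split semisimple groups. Over an algebraic closure, write $H=(\prod_iG_i)/\mu$ with each $G_i$ almost simple and simply connected, and let $\mu_i$ be the projection of $\mu$ to $G_i$. We call the groups $H_i=G_i/\mu_i$ the *simple quotients* of $H$. A simple quotient is *standard* if it is isomorphic to one of
$$\mathrm{SL}_N,\qquad \mathrm{Sp}_N,\qquad \mathrm{Spin}_N\ (N\ge7),\qquad \mathrm{SO}_N\ (N\ge 7),\qquad \mathsf G_2 .$$
We shall use the following condition on a simple quotient.

> $(*)$ $H_i\not\simeq\mathrm{PGO}_8^+$. Moreover $p\ge5$ if $H_i$ has type $\mathsf F_4$, $\mathsf E_6$ or $\mathsf E_7$, and $p\ge7$ if it has type $\mathsf E_8$.

**Theorem 1.1** (Corollary 3.3). *Let $H$ be a split semisimple $K$-group whose simple quotients satisfy $(*)$, and let $S$ be a non-empty finite set of places. The reciprocity obstruction to strong approximation away from $S$ is the only one for $\mathrm{SL}_n/H$ if and only if every simple quotient of $H$ is standard.*

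In the classical types there is no restriction on $p$. The negative half does not require $H$ to be split.

**Theorem 1.2** (Theorem 2.11). *Let $H$ be a semisimple $K$-group having a non-standard simple quotient which satisfies $(*)$. Then for every finite set $S$ of places, the reciprocity obstruction to strong approximation away from $S$ is not the only one for $\mathrm{SL}_n/H$.*

This covers all forms of $\mathrm{SL}_N/\mu_m$ with $m>1$ and of $\mathrm{PGSp}_N$, and all half-spin and adjoint groups of type $\mathsf D_r$ with $r\ge5$. For special orthogonal groups we obtain a complete answer.

**Theorem 1.3** (Corollary 3.4). *Let $q$ be a non-degenerate quadratic form over $K$ of dimension at least $3$, and let $S$ be finite and non-empty. The reciprocity obstruction to strong approximation away from $S$ is the only one for $\mathrm{SL}_n/\mathrm{SO}(q)$ if and only if $\dim q\ge7$.*

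When no place is removed, the groups $\mathrm{SO}_N$ are no longer exceptions, and $(*)$ is not needed.

**Theorem 1.4** (Theorem 4.1). *Let $H$ be a split almost simple $K$-group which is not simply connected. Then the complex*
$$H^1(K,H)\longrightarrow{\prod_{v}}'H^1(K_v,H)\longrightarrow \mathrm{Hom}\big(\mathrm{Inv}^3(H,\mathbb Q/\mathbb Z(2)),\mathbb Q/\mathbb Z\big)$$
*is not exact.*

Thus descent under a connected group can exclude adelic points which the reciprocity obstruction allows. This settles the comparison considered in [Ti] in the negative, in contrast with Harari's theorem over number fields [Ha].

Our counterexamples are built in a small disc of the curve, over which $H$ splits. They are extended trivially to the rest of the curve by the patching theorem of Harbater, Hartmann and Krashen [HHK]. Two phenomena occur in the disc.

- Two global torsors may be non-trivial at disjoint sets of places without their union being global. This rests on a variant of the algebra of Jacob and Tignol whose index is the square of its period (appendix to [Sa]).
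- The Rost invariant of a twisted simply connected cover obeys a separate reciprocity law in every smaller disc. Laws of this kind are due to Kato [Ka]. They were used to obstruct rational points by Colliot-Thélène, Parimala and Suresh [CTPS].

The classification is not complete. For non-empty $S$ we do not decide the cases excluded by $(*)$. Among non-split groups with standard simple quotients, we treat only those of Theorem 3.2.

## Preliminaries

### $p$-adic function fields

All fields over which we take torsors have characteristic $0$, unless they are residue fields. We write $H^3(E)$ for $H^3(E,\mathbb Q/\mathbb Z(2))$. For a closed point $v\in X^{(1)}$, we denote by $K_v$ the completion, by $\mathcal O_v$ its ring of integers and by $\kappa(v)$ its residue field. The residue map gives an isomorphism
$$\mathrm{inv}_v:H^3(K_v)\simeq\mathrm{Br}\,\kappa(v)\simeq\mathbb Q/\mathbb Z,$$
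and $\sum_v\mathrm{inv}_v$ vanishes on $H^3(K)$.

The cup product puts the finite groups $H^1(K_v,\mu_2)$ and $H^2(K_v,\mu_2)$ in perfect duality. The Poitou–Tate sequence for finite modules of [HSS] contains the exact sequences
$$H^2(K,\mu_2)\to{\prod_v}'H^2(K_v,\mu_2)\to\mathrm{Hom}(H^1(K,\mu_2),\mathbb Q/\mathbb Z),\tag{1}$$
$$H^3(K,\mathbb Z/2)\to\bigoplus_vH^3(K_v,\mathbb Z/2)\xrightarrow{\ \sum\mathrm{inv}_v\ }\tfrac12\mathbb Z/\mathbb Z.\tag{2}$$
Every quadratic form over $K$ of dimension at least $9$ is isotropic ([PS] for odd $p$, [Le] for all $p$).

### The Rost invariant

Let $G$ be an absolutely almost simple simply connected group over a field $E$, with Rost invariant $R_G:H^1(-,G)\to H^3(-)$. We use the following facts.

**(R1)** Every normalized invariant of $G$ with values in $H^3$ is a multiple of $R_G$. The invariant $R_G$ is zero for $\mathrm{SL}_N$ and $\mathrm{Sp}_N$, and is killed by $2$ for split $\mathrm{Spin}_N$ [GMS]. For $G=\mathrm{SL}_1(A)$ one has $H^1(E,G)=E^\times/\mathrm{Nrd}\,A^\times$, and $R_G(\lambda)=(\lambda)\cup[A]$ up to sign [GQ].

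**(R2)** The Rost invariant is compatible with the following inclusions and their twisted forms, all of which have Rost multiplier $1$ [GMS]:

- $\mathrm{Sp}_N\subset\mathrm{SL}_N$;
- $\mathrm{Spin}_6\subset\mathrm{Spin}_N$ and $\mathsf G_2\subset\mathrm{Spin}_N$, for $N\ge7$;
- $\mathsf G_2\subset\mathsf F_4\subset\mathsf E_6\subset\mathsf E_7\subset\mathsf E_8$;
- the inclusion of a subsystem subgroup $\mathrm{SL}_\ell$ with long roots.

**(R3)** Let $G'$ be the twist of $G$ by a $G$-torsor $\zeta$, and let $\tau:H^1(E,G')\simeq H^1(E,G)$ be the twisting bijection. Then $R_G\circ\tau=R_{G'}+R_G(\zeta)$ [Gi, Lemme 7]. If $z$ is a class with values in the centre of $G$, then $R_G(z\cdot\gamma)=R_G(z)+R_G(\gamma)$ [Ga, Lemma 7.1].

When $G$ is split, its centre lies in a split torus, so $R_G(z)=0$ in (R3).

### Torsors under semisimple groups

Let $H=\widetilde H/\mu$ be semisimple over $E$, with $\widetilde H$ simply connected. Let $\delta:H^1(E,H)\to H^2(E,\mu)$ be the boundary map. For an $H$-torsor $\zeta$, let $\widetilde H_\zeta$ be the twist of $\widetilde H$ by $\zeta$. There is a map
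$$j_\zeta:H^1(E,\widetilde H_\zeta)\to H^1(E,H),$$
functorial in $E$, which sends the trivial class to $\zeta$. Its image is $\delta^{-1}(\delta\zeta)$, and its fibres are the orbits of $H^1(E,\mu)$.

**Lemma 1.5.** *Let $C\subset C'$ be central subgroups of a semisimple group $L$. Suppose that $x\in H^1(E,L/C')$ and $\beta\in H^2(E,C)$ have the same image in $H^2(E,C')$. Then $x$ lifts to a class in $H^1(E,L/C)$ with boundary $\beta$.*

*Proof.* The image of $x$ in $H^2(E,C'/C)$ is zero, so $x$ lifts. The boundary of a lift differs from $\beta$ by the boundary of an element of $H^1(E,C'/C)$. We modify the lift by that element. ∎

**Lemma 1.6.** *Let $H$ be split, let $c:\mu_d\to\mu$ be a homomorphism, and let $B$ be a cyclic $E$-algebra of degree $d$. There is a class $\zeta_c(B)\in H^1(E,H)$ with boundary $c_*[B]$ which is trivial over every field splitting $B$.*

*Suppose moreover that $\mathrm{Spin}_N$, with $4\mid N$, is a factor of $\widetilde H$, and that $c$ acts non-trivially on its vector representation. Then the twist of this factor by $\zeta_c(B)$ is the spinor group of a hyperbolic involution.*

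*Proof.* We use the subgroups attached to central elements in [BFM]. A split maximal torus of $\widetilde H$ is the direct product of the images of the simple coroots. Let $I$ be the set of simple roots at which $c$ has a non-trivial component, and let $L$ be the derived group of the corresponding Levi subgroup. Then $L$ is simply connected and contains $C=c(\mu_d)$ in its centre $C'$.

The tables of fundamental coweights show that $I$ has only components of type $\mathsf A$. This is clear in type $\mathsf A$. In types $\mathsf B$, $\mathsf C$, $\mathsf D$ and $\mathsf E_7$ the components are of type $\mathsf A_1$, apart from possibly one $\mathsf A_3$ in $\mathsf D_r$ with $r$ odd. In type $\mathsf E_6$ they are of type $\mathsf A_2$. Hence $L=\prod_j\mathrm{SL}_{n_j}$.

The $j$-th component of $c_*[B]\in H^2(E,C')$ is the class of a cyclic algebra of degree dividing $n_j$. So $c_*[B]$ comes from $H^1(E,L/C')$. Lemma 1.5 gives an $L/C$-torsor with boundary $c_*[B]$, and we let $\zeta_c(B)$ be the induced $H$-torsor. Over a field splitting $B$, the $L/C$-torsor lifts to $L$ and is therefore trivial.

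In the last situation, $I$ omits one of the two spinor nodes. So $L$ preserves a maximal isotropic subspace, and the twisted involution is hyperbolic. ∎

### Strong approximation

Let $H\subset\mathrm{SL}_n$ be a semisimple $K$-group, let $Z=\mathrm{SL}_n/H$, and let $S\subset X^{(1)}$ be finite. An *adelic class* is an element of the restricted product
$$\mathbf P^1_S(H)={\prod_{v\notin S}}'H^1(K_v,H).$$
We call it *global* if it comes from $H^1(K,H)$. We call $(\xi_v)$ *unobstructed* if
$$\sum_{v\notin S}\mathrm{inv}_vI(\xi_v)=0$$
for every normalized invariant $I\in\mathrm{Inv}^3(H,\mathbb Q/\mathbb Z(2))$ which becomes zero over $K_v$ for all $v\in S$. Global classes are unobstructed.

The natural map $Z(\mathbf A_K^S)\to\mathbf P^1_S(H)$ is continuous and surjective. By [Zh, §3.2], an adelic point is orthogonal to the group $H^3_{\mathrm{nr},S}(Z,\mathbb Q/\mathbb Z(2))$ defining the reciprocity obstruction if and only if its class is unobstructed. The obstruction is said to be *the only one* if all such points lie in the closure of $Z(K)$.

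Let $U\subset X$ be a non-empty open set over which $H$ extends to a semisimple group scheme. The group $H^2(U,\mu)$ is finite, since $k$ is $p$-adic. Hence only finitely many classes of $H^2(K,\mu)$ are unramified on $U$. In particular
$$Ш^2_S(\mu)=\ker\Big(H^2(K,\mu)\to\prod_{v\notin S}H^2(K_v,\mu)\Big)$$
is finite. By Kneser's theorem [Kn], for $v\in U$ the map
$$\delta:H^1(\mathcal O_v,H)=H^1(\kappa(v),H)\longrightarrow H^2(\kappa(v),\mu)\subset H^2(K_v,\mu)\tag{3}$$
is injective.

**Proposition 1.7.** *The global classes form a closed subset of $\mathbf P^1_S(H)$. Hence, if the reciprocity obstruction to strong approximation away from $S$ is the only one for $Z$, then every unobstructed class is global. The converse holds when $S\ne\emptyset$.*

*Proof.* Let $(\xi_v)$ lie in the closure of the global classes. Shrink $U$ so that it avoids $S$ and $\xi_v$ is integral for all $v\in U$. Let $\Phi\subset H^2(K,\mu)$ be the finite set of classes unramified on $U$.

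Choose a finite set $\Sigma\subset X^{(1)}\setminus S$ containing all places outside $U\cup S$. We take it so large that any $\beta\in\Phi$ with $\beta_v=\delta\xi_v$ for all $v\in\Sigma$ satisfies this equality for all $v\notin S$. There is $\eta\in H^1(K,H)$ which equals $\xi_v$ on $\Sigma$ and is integral on $U$. Then $\delta\eta\in\Phi$, so $\delta\eta_v=\delta\xi_v$ for all $v\notin S$. The injectivity of (3) gives $\eta_v=\xi_v$ for all $v\notin S$.

For the converse, the injectivity of (3) also shows that an adelic point with global class lies in $\mathrm{SL}_n(\mathbf A_K^S)\cdot Z(K)$. When $S\neq\emptyset$, strong approximation for $\mathrm{SL}_n$ puts it in the closure of $Z(K)$. ∎

## 2 Insufficiency of the reciprocity obstruction

In this section $H$ is any semisimple $K$-group, and $S$ is any finite set of places, possibly empty.

### 2.1 Torsors supported in a disc

**Lemma 2.1.** *Let $L/K$ be a finite extension. There are a regular projective model $\mathcal X$ of $X$, a closed point $P\in\mathcal X$, and a finite extension $k'/k$ with ring of integers $\mathcal O'$, such that:*

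1. *$\widehat{\mathcal O}_{\mathcal X,P}\simeq\mathcal O'[[t]]$;*
2. *$L$ embeds over $K$ into the fraction field of $\widehat{\mathcal O}_{\mathcal X,P}$;*
3. *no place of $S$ specializes to $P$.*

*Proof.* Let $Y$ be the normalization of $X$ in $L$, and choose a finite extension $k'/k$ with $Y(k')\ne\emptyset$. By the inverse function theorem, the image of $Y(k')$ contains a non-empty open subset of $X(k')$. The points defined over one of the finitely many proper subextensions of $k'/k$ form a nowhere dense set. So there is a place $v_0\notin S$, unramified in $L$, which has residue field $k'$ and lifts to $Y(k')$. Both $L$ and $k'$ then embed into the henselization $K^h$ of $K$ at $v_0$.

Choose a regular model on which the closure of $v_0$ and the special fibre have strict normal crossings. Let $R_0$ be the local ring at their intersection point. It has parameters $\varpi$ and $x$, defining the reduced special fibre and the closure of $v_0$ respectively. Blow up the specialization of $v_0$ repeatedly. This gives regular local rings $R_i$ with parameters $\varpi$ and $x/\varpi^i$.

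Each element of $K^\times$ is of the form $\varpi^ax^b$ times a unit of $R_i$, for $i$ large. Therefore $\bigcup R_i$ is the valuation ring composed of $v_0$ and the valuation of $k'$. The fraction field of its henselization $\bigcup R_i^h$ contains $K^h$.

So for $i$ large, $L$ and $k'$ embed into $\mathrm{Frac}\,\widehat R_i$, and the closure of $S$ misses the closed point of $R_i$. Since $\widehat R_i$ is normal, it contains $\mathcal O'$. With $t=x/\varpi^i$, the ring $\mathcal O'$ maps isomorphically onto $\widehat R_i/(t)$. Hence $\widehat R_i=\mathcal O'[[t]]$. ∎

We apply the lemma to a field $L$ which splits $H$, kills the finite group $Ш^2_S(\mu)$, and contains the roots of unity of order $|\mu|$. We fix the following notation for the rest of the section.

- $\pi$ is a uniformizer of $k'$, and $\mathbb F$ is its residue field.
- $F=\mathrm{Frac}\,\mathcal O'[[t]]$, and $F_\partial$ is its $\pi$-adic completion.
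- $D$ is the set of places specializing to $P$. These are the closed points of the disc $|t|<1$, or equivalently the height one primes of $\mathcal O'[[t]]$ other than $(\pi)$. For $v\in D$, the field $K_v$ is the completion of $F$ at $v$.
- $s=t/\pi$ and $F'=\mathrm{Frac}\,\mathcal O'[[s]]\supset F$. We define $F'_\partial$ and $D'$ as above, so that $D'\subset D$ is the disc $|t|<|\pi|$.

**Lemma 2.2.** *Let $\zeta\in H^1(F,H)$ be trivial over $F_\partial$. There is $\xi\in H^1(K,H)$ such that $\xi_F=\zeta$ and $\xi_v$ is trivial for all $v\notin D$.*

*Proof.* Choose a finite set of closed points of $\mathcal X$ containing $P$ and the singular points of the reduced special fibre. Its points, and the components of its complement in the special fibre, define the patching fields of [HHK]. By [HHK, Theorem 3.5], torsors over the patching fields which agree over all branch fields come from a torsor over $K$.

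The patching field at $P$ is $F$, and the only branch field there is $F_\partial$. We take $\zeta$ at $P$ and the trivial torsor on every other patch. For $v\notin D$, the field $K_v$ contains one of these other patching fields. ∎

We also need the reciprocity law for two-dimensional complete local rings with finite residue field. It holds for all torsion, including $p$-torsion [Ka, Proposition 1.7 and §5]. For $\mathcal O'[[s]]$ it gives:
$$\text{if }\theta\in H^3(F')\text{ vanishes over }F'_\partial,\text{ then }\sum_{v\in D'}\mathrm{inv}_v\theta=0.\tag{4}$$

### 2.2 An obstruction coming from the index

Let $u_d$ be an unramified character of $k'$ of order $d$. For a character $\chi$ and a scalar $g$, we write $(\chi,g)$ for the associated cyclic algebra.

**Lemma 2.3.** *Let $d>1$ be a prime power with $\mu_d\subset k'$. There are cyclic $F$-algebras $B_1,B_2$ of degree $d$ such that:*

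1. *both split over $F_\partial$;*
2. *for each $v\in D$, at least one of them splits over $K_v$;*
3. *if $a\in\mathbb Z/d$ has order $d'$, then the index of $a([B_1]+[B_2])$ is divisible by $d'^2$.*

*Proof.* Put $B_1=(u_d,s/(s-1))$. In $F_\partial$ the element $s/(s-1)=t/(t-\pi)$ is a principal unit, so $B_1$ splits there. It also splits at each $v$ where $s/(s-1)$ takes a value of absolute value $1$. The remaining places satisfy $|s|<1$ or $|s-1|<1$.

Choose a character $\bar\chi$ of $\mathbb F(s)$ of order $d$ which is completely split at $0,1,\infty$. If $p\nmid d$, take a $d$-th root of a function which equals $1$ at these points and has a simple zero. If $p\mid d$, take the Artin–Schreier–Witt extension given by $(h,0,\dots,0)$, where $h$ vanishes at these points and has a simple pole.

Let $\mathcal R$ be the semilocal ring of $\mathbb P^1_{\mathcal O'}$, with coordinate $s$, at the points $0,1,\infty$ of the special fibre. Let $\widehat{\mathcal R}$ be its $\pi$-adic completion. The character $\bar\chi$ lifts to an étale cyclic cover of $\widehat{\mathcal R}$.

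The ring $\widehat{\mathcal R}$ is regular and semilocal, hence factorial. So over $\widehat{\mathcal R}[1/\pi]$ the cover is given by a $d$-th root of a unit. Units close enough to $1$ are $d$-th powers, so we may take this unit in $\mathcal R[1/\pi]$. This defines a character $\chi$ of $k'(s)$. It is unramified at the Gauss valuation, with reduction $\bar\chi$, and it splits over the fraction fields of
$$\mathcal O'[[s]],\qquad\mathcal O'[[s-1]],\qquad\mathcal O'[[1/s]].$$

Put $B_2=(\chi,\pi)$. The third ring embeds in $F_\partial$, because $1/s=\pi/t$. The first embeds in $K_v$ when $|s(v)|<1$, and the second when $|s(v)-1|<1$. This proves the first two assertions.

The field $F$ embeds in the completion of $k'(s)$ at the Gauss valuation. Over this completion $B_1$ is unramified. By the index formula [JW, Theorem 5.15], the index of $a[B_1]+(a\chi,\pi)$ there is $d'$ times the index of $a[\bar B_1]$ over the cyclic extension of $\mathbb F(s)$ defined by $a\bar\chi$. The point $s=0$ splits in that extension, and $a[\bar B_1]$ has a residue of order $d'$ at it. The third assertion follows. ∎

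**Proposition 2.4.** *Suppose that $\widetilde H_F$ has a representation of dimension $N$ on which $\mu$ acts by a character $\omega$ of order $m$, with $m^2\nmid N$. Then some unobstructed adelic class is not global.*

*Proof.* Choose a prime power $d'$ dividing $m$ with $d'^2\nmid N$. Choose an embedding $c:\mu_d\to\mu_F$, with $d$ a power of the same prime, such that $\omega\circ c$ has order $d'$.

Apply Lemmas 1.6 and 2.2 to the algebras of Lemma 2.3. We obtain $\xi_1,\xi_2\in H^1(K,H)$ with $(\xi_i)_F=\zeta_c(B_i)$, such that at every place at least one of them is trivial.

Let $\xi_v$ be $\xi_{1,v}$ if $\xi_{2,v}$ is trivial, and $\xi_{2,v}$ otherwise. This is an adelic class. For every normalized invariant $I$ we have
$$I(\xi_v)=I(\xi_1)_v+I(\xi_2)_v,\qquad\delta\xi_v=(\delta\xi_1+\delta\xi_2)_v.$$
The first identity shows that $(\xi_v)$ is unobstructed.

Suppose that it comes from $\eta\in H^1(K,H)$. Then $\delta\eta-\delta\xi_1-\delta\xi_2$ lies in $Ш^2_S(\mu)$, and so vanishes over $F$. Hence
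$$\omega_*\delta\eta_F=a([B_1]+[B_2])$$
for some $a$ of order $d'$. The left side is the class of an algebra of degree $N$, obtained from $\eta_F$ through $H_F\to\mathrm{PGL}_N$. The right side has index divisible by $d'^2$. This is a contradiction. ∎

**Example 2.5.** Let $K=\mathbb Q_p(s)$ with $p$ odd, let $S=\{\infty\}$, and let $u\in\mathbb Z_p^\times$ be a non-square. Consider the quaternion algebras
$$\Big(u,\frac{s}{s-1}\Big)\qquad\text{and}\qquad\Big(p,\ 1+\frac{s(s-1)}{(s+1)^3}\Big).$$
As in Lemma 2.3, at every place one of them splits, and their tensor product has index $4$. The local classes of this product thus form an unobstructed adelic class for $\mathrm{PGL}_2$. It is not global, because a Brauer class over $K$ is determined by its images at the places other than $\infty$.

**Remark 2.6.** The class constructed in Proposition 2.4 satisfies every identity $\sum_v\phi_v(\xi_v)=0$ that holds for global classes, where the $\phi_v$ are maps to an abelian group vanishing on the trivial torsor. So no further additive reciprocity law can exclude it.

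### 2.3 An obstruction coming from a smaller disc

Let $\zeta\in H^1(F,H)$ be trivial over $F_\partial$, and let $G$ be an almost simple factor of $\widetilde H_\zeta$. It is absolutely almost simple, since $H_F$ is split. The group $\mu$ maps to the centre of $G$.

**Proposition 2.7.** *Let $e\ge1$ be an integer. Let $\gamma_v\in H^1(K_v,G)$, for $v\in D$, be classes which are almost all trivial, and put $r_v=\mathrm{inv}_vR_G(\gamma_v)$. Assume that:*

- **(a)** *$eR_G$ vanishes on the image of $H^1(K_v,\mu)$ for all $v\in D$;*
- **(b)** *$\sum_{v\in D}r_v=0$;*
- **(c)** *the order of $e\sum_{v\in D'}r_v$ is greater than the order of $eR_G(\gamma)$, for every $\gamma\in H^1(F'_\partial,G)$.*

*Then some unobstructed adelic class is not global.*

*Proof.* Extend $\zeta$ to $\xi\in H^1(K,H)$ by Lemma 2.2. Put $\xi'_v=j_\zeta(\gamma_v)$ for $v\in D$, and $\xi'_v=\xi_v$ elsewhere. This changes $\xi$ at finitely many places only.

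Let $I$ be an invariant of $H$. Then $\gamma\mapsto I(j_\zeta\gamma)-I(\zeta)$ is a normalized invariant of the $F$-group $G$. By (R1) it equals $n_IR_G$ for some integer $n_I$. Hence
$$\sum_{v\notin S}\mathrm{inv}_vI(\xi'_v)-\sum_{v\notin S}\mathrm{inv}_vI(\xi_v)=n_I\sum_{v\in D}r_v=0,$$
and $(\xi_v')$ is unobstructed.

Suppose that $(\xi'_v)$ comes from $\eta\in H^1(K,H)$. Then $\delta\eta-\delta\xi\in Ш^2_S(\mu)$ vanishes over $F$. So $\eta_F=j_\zeta(\tilde\gamma)$ for some $\tilde\gamma\in H^1(F,\widetilde H_\zeta)$. Let $\gamma$ be the component of $\tilde\gamma$ in $H^1(F,G)$, and put $\theta=eR_G(\gamma)$.

Over $K_v$, the classes $\gamma$ and $\gamma_v$ differ by the action of an element of $H^1(K_v,\mu)$. By (R3) and (a), we get $\mathrm{inv}_v\theta=er_v$ for all $v\in D$. Let $a$ be the order of $\theta$ over $F'_\partial$. Applying (4) to $a\theta$ gives $ae\sum_{v\in D'}r_v=0$, which contradicts (c). ∎

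**Proposition 2.8.** *Suppose that $\widetilde H_F$ has a factor $G_1$ isomorphic to $\mathrm{SL}_N$, to $\mathrm{Sp}_N$, or to $\mathrm{Spin}_N$ with $N\ge9$. Suppose that $\mu$ acts on the $N$-dimensional standard representation of $G_1$ by a character $\omega$ of order $m>1$. Then some unobstructed adelic class is not global.*

*Proof.* By Proposition 2.4 we may assume that $m^2\mid N$. Let $\ell$ be a prime dividing $m$. Choose an embedding $c:\mu_d\to\mu_F$, with $d$ a power of $\ell$, such that $\omega\circ c$ has order $\ell$. Put
$$g=\frac{t}{t-\pi^2}\cdot\frac{t-\pi}{t-\pi-\pi^2}=\frac{s}{s-\pi}\cdot\frac{s-1}{s-1-\pi},\qquad B=(u_d,g),\qquad\zeta=\zeta_c(B).$$
The function $g$ is a principal unit in both $F_\partial$ and $F'_\partial$. So $\zeta$ is trivial over both fields.

Let $v_1\in D'$ be the point $t=\pi^3$, and let $v_2\in D\setminus D'$ be the point $t=\pi+\pi^3$. At each of them the value of $g$ is a uniformizer of $k'$. So over $K_{v_i}$ the algebra $B$ comes from a class of order $d$ in $\mathrm{Br}\,k'$.

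Let $G$ be the twist of $G_1$ by $\zeta$, and let $A$ be the algebra of degree $N$ attached to its standard representation. The class $[A]$ is killed by $\ell$, and over each $K_{v_i}$ it is unramified of order $\ell$.

Put $e=2$ in the spinor case and $e=1$ otherwise. We claim that (a) holds, and that $\mathrm{inv}_{v_i}R_G$ takes both values $\pm1/(e\ell)$ for $i=1,2$.

*Linear case.* Here $G=\mathrm{SL}_1(A)$, and $\mu$ maps onto $\mu_m$. The map $H^1(K_v,\mu_m)\to H^1(K_v,G)$ is $\lambda\mapsto\lambda^{N/m}$. Since $\ell$ divides $N/m$, (R1) gives (a). By (R1) again, the powers of a uniformizer of $K_{v_i}$ give all values in $\frac1\ell\mathbb Z/\mathbb Z$.

*Symplectic case.* Here $m=\ell=2$ and $G=\mathrm{Sp}(A,\sigma)\subset\mathrm{SL}_1(A)$. Condition (a) follows from (R2) and the linear case. Over $K_{v_i}$, the involution $\sigma$ is adjoint to a diagonal hermitian form over a quaternion division algebra. Multiplying one diagonal entry by $\lambda$ gives a $G$-torsor whose image in $H^1(K_{v_i},\mathrm{SL}_1(A))$ is $\lambda$. A uniformizer gives the value $\frac12$.

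*Spinor case.* Here $m=\ell=2$, so $4\mid N$ and $N\ge12$. By Lemma 1.6, $G=\mathrm{Spin}(A,\sigma)$ with $\sigma$ hyperbolic. The centre of $G$ is $\mu_2\times\mu_2$, and a class with values in $\mu_2$ splits over an extension of degree at most $2$. Together with (R3), this gives (a).

Over $K_{v_i}$, the algebra $A$ is Brauer equivalent to an unramified quaternion division algebra $Q$. Let $\Delta$ be an unramified algebra of degree $4$ and invariant $\frac14$, so that $2[\Delta]=[Q]$. By the isomorphism $\mathsf A_3=\mathsf D_3$ [KMRT, §15], we have $\mathrm{SL}_1(\Delta)=\mathrm{Spin}(h)$ for a skew-hermitian form $h$ of rank $3$ over $Q$. The hyperbolic form of rank $N/2\ge6$ contains $h\perp-h$. Hence $\mathrm{SL}_1(\Delta)\subset G_{K_{v_i}}$, and (R1) and (R2) give the values $\pm\frac14$.

This proves the claim. Choose $\gamma_{v_1}$ and $\gamma_{v_2}$ with $r_{v_1}=1/(e\ell)=-r_{v_2}$, and take all other $\gamma_v$ trivial. Then (b) holds, and $e\sum_{v\in D'}r_v$ has order $\ell$. Over $F'_\partial$ the group $G$ is split, so $eR_G=0$ there by (R1). Thus (c) holds, and Proposition 2.7 applies. ∎

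### 2.4 Exceptional types

**Lemma 2.9.** *Let $G$ be a split simply connected almost simple group, and let $v$ be a place. The map $\mathrm{inv}_vR_G$ takes all values in $\frac1\ell\mathbb Z/\mathbb Z$ in each of the following cases:*

- *$\ell=2$, and $G$ is exceptional or is $\mathrm{Spin}_N$ with $N\ge7$;*
- *$\ell=3$, and $G$ has type $\mathsf F_4$ or $\mathsf E_r$;*
- *$\ell=5$, and $G$ has type $\mathsf E_8$.*

*Proof.* By (R2) we may take $G$ of type $\mathsf G_2$, $\mathsf F_4$ or $\mathsf E_8$ respectively. Then $G$ contains a subgroup of maximal rank
$$M=(\mathrm{SL}_\ell\times\mathrm{SL}_\ell)/\mu_\ell,$$
in which $\mu_\ell$ projects isomorphically onto the centre of each factor, and the first factor has long roots.

Apply Lemma 1.6 to $M$ and to an unramified division algebra $B$ of degree $\ell$ over $K_v$. The resulting torsor $\zeta$ splits over an extension of degree $\ell$, so $\ell R_G(\zeta)=0$. The twist of $G$ by $\zeta$ contains $\mathrm{SL}_1(B)$. By (R1)–(R3), $R_G$ takes all the values $R_G(\zeta)+(\lambda)\cup[B]$. ∎

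The next lemma is a standard application of Bruhat–Tits theory. The residues of the Rost invariant are analysed in this way in [Gi].

**Lemma 2.10.** *Let $G$ be split simply connected of type $\mathsf F_4$, $\mathsf E_6$ or $\mathsf E_7$ with $p\ge5$, or of type $\mathsf E_8$ with $p\ge7$. Every $G$-torsor over $F'_\partial$ splits over an extension of degree at most $4$ in the first three types, and of degree at most $6$ in type $\mathsf E_8$.*

*Proof.* The field $E=F'_\partial$ is complete for a discrete valuation, with residue field $\kappa=\mathbb F((s))$. Its maximal unramified extension has $\ell$-cohomological dimension at most $1$ for every $\ell\ne p$. The prime $p$ is not a torsion prime of $G$. So by the primewise form of Steinberg's theorem [Se, §4], the torsor splits over a finite unramified Galois extension $E'/E$.

The twisted action of $\mathrm{Gal}(E'/E)$ on the building of $G_{E'}$ has a fixed point. After changing the cocycle, we may assume that this point lies in the closed standard chamber, which the untwisted action fixes pointwise. Since $G$ is simply connected, the cocycle then takes values in a standard maximal parahoric subgroup [BT]. So the torsor comes from a torsor under a smooth parahoric group scheme $\mathcal P$.

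The special fibre of $\mathcal P$ is an extension of a split semisimple group $M$ by a split unipotent group. The fundamental group of $M$ is $\mu_a$, where $a$ is the coroot integer of the corresponding vertex of the extended Dynkin diagram. Thus $a\le4$ in the first three types, and $a\le6$ in type $\mathsf E_8$.

Simply connected groups have trivial $H^1$ over local fields of characteristic $p$ [BT]. The constant field extension of degree $a$ kills $H^2_{\mathrm{fppf}}(\kappa,\mu_a)={}_a\mathrm{Br}\,\kappa$, so it splits the induced $M$-torsor. By Hensel's lemma, the corresponding unramified extension of $E$ splits the $\mathcal P$-torsor. ∎

**Theorem 2.11.** *Let $H$ be a semisimple $K$-group having a non-standard simple quotient $H_1$ which satisfies $(*)$. For every finite $S$, some unobstructed class in $\mathbf P^1_S(H)$ is not global. Consequently the reciprocity obstruction to strong approximation away from $S$ is not the only one for $\mathrm{SL}_n/H$.*

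*Proof.* By triality, the only non-standard group of type $\mathsf D_4$ is $\mathrm{PGO}_8^+$. So if $H_1$ is classical, it is not of type $\mathsf D_4$, and $\mu$ acts non-trivially on the standard representation of its simply connected cover. Proposition 2.8 applies.

Suppose that $H_1$ has type $\mathsf F_4$ or $\mathsf E_r$. We apply Proposition 2.7 with $\zeta$ trivial, $e=1$, and $G$ the split simply connected cover of $H_1$. Condition (a) holds because $G$ is split.

Put $\ell=5$ in type $\mathsf E_8$ and $\ell=3$ otherwise. By Lemma 2.9, we can choose $r_v=\frac12$ and $r_v=\frac1\ell$ at two places of $D'$, and the opposite values at two places of $D\setminus D'$. Take all other $\gamma_v$ trivial. Then (b) holds. The sum over $D'$ has order $2\ell$, so (c) follows from Lemma 2.10 by restriction and corestriction.

The last assertion follows from Proposition 1.7. ∎

## 3 Sufficiency of the reciprocity obstruction

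In this section $S$ is finite and non-empty. We write $I^jE$ for the powers of the fundamental ideal of the Witt ring. We write $e_j:I^jE\to H^j(E,\mathbb Z/2)$, for $j=2,3$, for the Clifford and Arason invariants. By the theorems of Merkurjev, Merkurjev–Suslin and Rost, $e_j$ is surjective with kernel $I^{j+1}E$. By Springer's theorem, $I^4K_v=0$.

Anisotropic forms over $K$ have dimension at most $8$. Hence we have:
$$\begin{gathered}\text{if }\dim q\ge7\text{ and }\phi\in I^2K,\text{ then the Witt class }q+\phi\\ \text{contains a form with the same dimension and determinant as }q.\end{gathered}\tag{5}$$

**Lemma 3.1.** *Let $G$ be $\mathrm{SL}_N$, $\mathrm{Sp}_N$, the split group $\mathsf G_2$, or $\mathrm{Spin}(q)$ with $\dim q\ge7$. Every family $\gamma_v\in H^1(K_v,G)$, $v\notin S$, with almost all $\gamma_v$ trivial, is global.*

*Proof.* The first two groups have no non-trivial torsors. Since $S\ne\emptyset$, sequence (2) shows that the map
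$$I^3K\longrightarrow\bigoplus_{v\notin S}I^3K_v$$
is surjective.

An anisotropic form in $I^3K$ is zero or similar to a $3$-fold Pfister form. So every element of $H^3(K,\mathbb Z/2)$ is the invariant of an octonion algebra. Octonion algebras are classified by this invariant, which settles $\mathsf G_2$.

Let $G=\mathrm{Spin}(q)$. We first check that every form of dimension at least $7$ over $K_v$ has surjective spinor norm. This is clear if the form is isotropic. Otherwise both of its residue forms have dimension at least $3$. The spinor norm of such a form over the $p$-adic field $\kappa(v)$ is surjective, so all units are spinor norms. The product of a value of even valuation and a value of odd valuation is also a spinor norm. This proves surjectivity.

By twisting, it follows that $H^1(K_v,G)\to H^1(K_v,\mathrm{SO}(q))$ is injective.

Let $q_v$ be the form defined by $\gamma_v$, so that $q_v-q\in I^3K_v$. Choose $\psi\in I^3K$ equal to $q_v-q$ at all $v\notin S$. By (5), the class $q+\psi$ defines an $\mathrm{SO}(q)$-torsor. This torsor lifts to $G$ because $e_2(\psi)=0$. By the injectivity just proved, any lift has the required local classes. ∎

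**Theorem 3.2.** *Let $H=(\prod_iG_i)/\mu$, where each $G_i$ is one of the $K$-groups of Lemma 3.1. Suppose that $\mu$ is contained in the product of the kernels of the maps $\mathrm{Spin}(q_i)\to\mathrm{SO}(q_i)$, taken over the spinor factors. Then the reciprocity obstruction to strong approximation away from $S$ is the only one for $\mathrm{SL}_n/H$.*

*Proof.* Let $(\xi_v)$ be unobstructed. By Proposition 1.7, it suffices to show that it is global.

*The family $(\delta\xi_v)$ is global.* The group $\mu$ is a product of copies of $\mu_2$, so we may treat one coordinate $\omega:\mu\to\mu_2$ at a time. Suppose that $f\in K^\times$ is a square in $K_v$ for all $v\in S$. Then $\xi\mapsto(f)\cup\omega_*\delta\xi$ is a normalized invariant which is zero over these fields. Hence the homomorphism
$$f\longmapsto\sum_{v\notin S}\mathrm{inv}_v\big((f)\cup\omega_*\delta\xi_v\big)$$
factors through the image of $K^\times$ in $\prod_{v\in S}H^1(K_v,\mu_2)$.

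By local duality, we can complete $(\omega_*\delta\xi_v)$ at the places of $S$ to a family orthogonal to all of $H^1(K,\mu_2)$. By (1), this family is global. So there is $\beta\in H^2(K,\mu)$ with $\beta_v=\delta\xi_v$ for all $v\notin S$.

*The class $\beta$ is a boundary.* Let $\beta_i\in H^2(K,\mu_2)$ be its component on the factor $\mathrm{Spin}(q_i)$. Write $\beta_i=e_2(\phi_i)$ with $\phi_i\in I^2K$. By (5), the class $q_i+\phi_i$ contains a form $q_i'$ which defines an $\mathrm{SO}(q_i)$-torsor with boundary $\beta_i$. Take the trivial torsor on the other factors. Lemma 1.5 then gives $\eta\in H^1(K,H)$ with $\delta\eta=\beta$.

*Correction by the simply connected cover.* The group $\widetilde H_\eta$ is obtained by replacing each $q_i$ by $q_i'$. So it is again a product of groups as in Lemma 3.1. For $v\notin S$ we have $\delta\xi_v=\delta\eta_v$, and hence $\xi_v=j_\eta(\gamma_v)$ for some $\gamma_v\in H^1(K_v,\widetilde H_\eta)$. By the injectivity of (3), we may take almost all $\gamma_v$ trivial.

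Lemma 3.1 gives a global class $\gamma$ inducing all the $\gamma_v$. Then $j_\eta(\gamma)$ induces $(\xi_v)$. ∎

**Corollary 3.3.** *Let $H$ be split semisimple, with all simple quotients satisfying $(*)$. The reciprocity obstruction to strong approximation away from $S$ is the only one for $\mathrm{SL}_n/H$ if and only if all simple quotients of $H$ are standard.*

*Proof.* Suppose that they are all standard. After applying triality to the factors of type $\mathsf D_4$ if necessary, $H$ has the form required in Theorem 3.2. Otherwise Theorem 2.11 applies. ∎

**Corollary 3.4.** *Let $q$ be a non-degenerate quadratic form over $K$ with $\dim q\ge3$. The reciprocity obstruction to strong approximation away from $S$ is the only one for $\mathrm{SL}_n/\mathrm{SO}(q)$ if and only if $\dim q\ge7$.*

*Proof.* For $\dim q\ge7$, apply Theorem 3.2. In dimensions $3,4,5,6$, the simple quotients are respectively $\mathrm{PGL}_2$, $\mathrm{PGL}_2$, $\mathrm{PGSp}_4$ and $\mathrm{SL}_4/\mu_2$. None of them is standard, so Theorem 2.11 applies. ∎

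**Example 3.5.** For $a\in K^\times$ and $n\ge2$, the hypersurface of symmetric $n\times n$ matrices of determinant $a$ is $\mathrm{SL}_n/\mathrm{SO}(q)$, with $q=\langle a,1,\dots,1\rangle$. The reciprocity obstruction is the only one for it exactly when $n\notin\{3,4,5,6\}$. The case $n=2$ is Zhang's theorem on toric stabilizers.

## 4 The analogue of Kottwitz's sequence

We now take $S=\emptyset$. In Lemma 3.1, a place of $S$ was needed to absorb the sum of the local Arason invariants. Without such a place this sum is an obstruction, and the invariants of $\mathrm{SO}_N$ do not detect it.

**Theorem 4.1.** *Let $H$ be a split almost simple $K$-group which is not simply connected. Then some unobstructed class in $\mathbf P^1_\emptyset(H)$ is not global. Hence $Z=\mathrm{SL}_n/H$ has an adelic point which is orthogonal to $H^3_{\mathrm{nr}}(Z,\mathbb Q/\mathbb Z(2))$ but is excluded by descent along $\mathrm{SL}_n\to Z$.*

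*Proof.* By Theorem 2.11, it is enough to treat $\mathrm{SO}_N$ with $N\ge7$, the group $\mathrm{PGO}_8^+$, and the adjoint groups of types $\mathsf E_6$ and $\mathsf E_7$. Put $\ell=3$ in type $\mathsf E_6$ and $\ell=2$ otherwise.

Let $\mathsf q$ be the Weyl-invariant quadratic form with value $1$ on short coroots. Let $c_H$ be the least positive integer such that $c_H\mathsf q$ is integral on the cocharacter lattice of $H$. By Merkurjev's description of degree $3$ invariants [Me, §3], every normalized invariant of $H$ restricts on $\widetilde H$ to a multiple of $c_HR_{\widetilde H}$. In the four cases, $\mathsf q$ takes the values $\frac12,\frac12,\frac23,\frac34$ respectively on a minuscule cocharacter of $H$. So $\ell$ divides $c_H$.

Fix a place $v_0$. By Lemma 2.9 there is an $\widetilde H$-torsor over $K_{v_0}$ with $\mathrm{inv}_{v_0}R_{\widetilde H}=\frac1\ell$. Let $\xi_{v_0}$ be the induced $H$-torsor, and let $\xi_v$ be trivial for $v\ne v_0$. Every normalized invariant of $H$ vanishes on every $\xi_v$. So this class is unobstructed.

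Suppose that it comes from $\eta\in H^1(K,H)$. By Lichtenbaum's duality [Li], $\mathrm{Br}\,K$ injects into $\prod_v\mathrm{Br}\,K_v$. Hence $\delta\eta=0$, and $\eta$ lifts to some $\gamma\in H^1(K,\widetilde H)$. Since $\widetilde H$ is split, (R3) shows that $R_{\widetilde H}(\gamma)$ has local invariant $\frac1\ell$ at $v_0$ and $0$ elsewhere. This contradicts the reciprocity law. ∎

Three questions are not answered here for non-empty $S$.

- For $\mathrm{PGO}_8^+$, neither construction of Section 2 applies, and the proof of Theorem 3.2 would need a substitute for (5) for algebras with involution.
- For exceptional groups at the primes excluded by $(*)$, the proof of Lemma 2.10 breaks down, because torsors may be wildly ramified.
- The groups $\mathrm{SO}(A,\sigma)$ of degree at least $8$ with $A$ non-split have standard simple quotients, but are not covered by Theorem 3.2.

## References

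[BD] M. Borovoi, C. Demarche, *Manin obstruction to strong approximation for homogeneous spaces*, Comment. Math. Helv. 88 (2013).

[BFM] A. Borel, R. Friedman, J. Morgan, *Almost commuting elements in compact Lie groups*, Mem. Amer. Math. Soc. 157 (2002).

[BT] F. Bruhat, J. Tits, *Groupes réductifs sur un corps local* I, II, Publ. Math. IHÉS 41 (1972), 60 (1984); *Groupes algébriques sur un corps local* III, J. Fac. Sci. Univ. Tokyo 34 (1987).

[CTPS] J.-L. Colliot-Thélène, R. Parimala, V. Suresh, *Lois de réciprocité supérieures et points rationnels*, Trans. Amer. Math. Soc. 368 (2016).

[CTX] J.-L. Colliot-Thélène, F. Xu, *Brauer–Manin obstruction for integral points of homogeneous spaces and representation by integral quadratic forms*, Compos. Math. 145 (2009).

[Ga] S. Garibaldi, *The Rost invariant has trivial kernel for quasi-split groups of low rank*, Comment. Math. Helv. 76 (2001).

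[Gi] P. Gille, *Invariants cohomologiques de Rost en caractéristique positive*, K-Theory 21 (2000).

[GMS] S. Garibaldi, A. Merkurjev, J.-P. Serre, *Cohomological invariants in Galois cohomology*, Amer. Math. Soc., 2003.

[GQ] P. Gille, A. Quéguiner-Mathieu, *Formules pour l'invariant de Rost*, Algebra Number Theory 5 (2011).

[Ha] D. Harari, *Groupes algébriques et points rationnels*, Math. Ann. 322 (2002).

[HHK] D. Harbater, J. Hartmann, D. Krashen, *Local-global principles for torsors over arithmetic curves*, Amer. J. Math. 137 (2015).

[HI] D. Harari, D. Izquierdo, *L'espace adélique d'un tore sur un corps de fonctions*, Ann. Inst. Fourier 69 (2019).

[HS] D. Harari, T. Szamuely, *Local-global questions for tori over $p$-adic function fields*, J. Algebraic Geom. 25 (2016).

[HSS] D. Harari, C. Scheiderer, T. Szamuely, *Weak approximation for tori over $p$-adic function fields*, Int. Math. Res. Not. (2015).

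[JW] B. Jacob, A. Wadsworth, *Division algebras over Henselian fields*, J. Algebra 128 (1990).

[Ka] K. Kato, *A Hasse principle for two dimensional global fields*, J. reine angew. Math. 366 (1986).

[KMRT] M.-A. Knus, A. Merkurjev, M. Rost, J.-P. Tignol, *The book of involutions*, Amer. Math. Soc., 1998.

[Kn] M. Kneser, *Galois-Kohomologie halbeinfacher algebraischer Gruppen über $\mathfrak p$-adischen Körpern* I, II, Math. Z. 88, 89 (1965).

[Ko] R. Kottwitz, *Stable trace formula: elliptic singular terms*, Math. Ann. 275 (1986).

[Le] D. Leep, *The $u$-invariant of $p$-adic function fields*, J. reine angew. Math. 679 (2013).

[Li] S. Lichtenbaum, *Duality theorems for curves over $p$-adic fields*, Invent. Math. 7 (1969).

[Me] A. Merkurjev, *Degree three cohomological invariants of semisimple groups*, J. Eur. Math. Soc. 18 (2016).

[PS] R. Parimala, V. Suresh, *The $u$-invariant of the function fields of $p$-adic curves*, Ann. of Math. 172 (2010).

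[Sa] D. Saltman, *Division algebras over $p$-adic curves*, with an appendix by W. Jacob and J.-P. Tignol, J. Ramanujan Math. Soc. 12 (1997).

[Se] J.-P. Serre, *Cohomologie galoisienne : progrès et problèmes*, Séminaire Bourbaki, exp. 783, Astérisque 227 (1995).

[Ti] Y. Tian, *Cohomological obstructions for varieties over $p$-adic function fields*, arXiv:2606.27699.

[Zh] H. Zhang, *Reciprocity obstruction to strong approximation over $p$-adic function fields*, arXiv:2307.08515.
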